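\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hb}{\hat b}
\begin{document}

\title{Submodular Flow Polyhedra and the Monotone Hirsch Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Borgwardt, De Loera and Finhold proved the Hirsch conjecture for network-flow polytopes. We extend their theorem to submodular flows, with walks that are monotone for any given objective. In a $d$-dimensional submodular flow polyhedron given by $h$ inequalities, bounded or not, every vertex has a monotone walk of at most $h-d$ steps to every optimal vertex. For the intersection of any two polymatroids, and for networks, $h$ can be replaced by the number of facets. We also show that the largest diameter of a $d$-dimensional submodular flow polytope is $\Theta(d^2)$.
\end{abstract}

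\section{Introduction}

The \emph{diameter} of a pointed polyhedron is the largest distance between two vertices in its graph. The \emph{Hirsch conjecture} proposed the bound $f-d$ for a polyhedron of dimension $d$ with $f$ facets. The simplex method only uses \emph{monotone} walks, along which the objective never increases. The \emph{monotone Hirsch conjecture} asks for such a walk of at most $f-d$ steps from any vertex to an optimal one. These statements are false in general, as shown by Klee and Walkup \cite{KW} for unbounded polyhedra, by Todd \cite{Todd} for monotone walks, and by Santos \cite{Santos} for polytopes. The three settings can be far apart. For example, $0/1$-polytopes satisfy the Hirsch bound \cite{Naddef}, while unbounded polyhedra with $0/1$ vertices can have diameter exponential in the dimension \cite{Black}.

Borgwardt, De Loera and Finhold \cite{BDF} proved the Hirsch conjecture for network-flow polytopes. Their walks need not be monotone, and their proof requires boundedness. Blanchard, De Loera and Louveaux \cite{BDL} proved the monotone version for $2\times n$ transportation polytopes. Topkis \cite{Topkis} proved the Hirsch bound for a single polymatroid.

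Networks, polymatroids and intersections of two polymatroids are all instances of one model, due to Edmonds and Giles \cite{EG}. Two subsets $S,T$ of a set $W$ \emph{cross} if $S\cap T$, $S\setminus T$, $T\setminus S$ and $W\setminus(S\cup T)$ are all non-empty. A function $b:\C\to\R$ on a family $\C\subseteq 2^W$ is \emph{crossing submodular} if, for all crossing $S,T\in\C$,
\[
S\cap T,\ S\cup T\in\C\quad\text{and}\quad b(S)+b(T)\ge b(S\cap T)+b(S\cup T).
\]
Take a digraph with $m$ arcs, such a function on a family $\C$ of node sets, and possibly infinite bounds $\ell\le u$. The \emph{submodular flow polyhedron} consists of all $x\in\R^m$ with
\begin{equation}\label{EGsys}
x(\mathrm{out}(X))-x(\mathrm{in}(X))\le b(X)\quad(X\in\C),\qquad \ell\le x\le u .
\end{equation}
Here $\mathrm{out}(X)$ and $\mathrm{in}(X)$ are the sets of arcs leaving and entering $X$, and $x(A)=\sum_{a\in A}x_a$. The matrix of this system is in general not totally unimodular. All polyhedra in this paper are assumed to have a vertex, and objectives are minimized.

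\begin{theorem}\label{thm:general}
Let $P$ be a submodular flow polyhedron of dimension $d$. Let $h$ be the number of inequalities in \eqref{EGsys} that are tight at some but not all points of $P$. For every linear objective, every vertex and every optimal vertex, there is a monotone walk of at most $h-d$ steps from the former to the latter.
\end{theorem}

The zero objective shows that the diameter is at most $h-d$. For a non-degenerate system we have $h=f$. In the main special cases we obtain the count by facets without any non-degeneracy assumption.

\begin{theorem}\label{thm:facets}
Theorem \ref{thm:general} holds with $h$ replaced by the number of facets if $P$ is
\begin{itemize}
\item[(a)] the intersection of two polymatroids,
\item[(b)] a full-dimensional intersection of two generalized polymatroids, or
\item[(c)] a network-flow polyhedron, bounded or not.
\end{itemize}
Thus these polyhedra satisfy the Hirsch and the monotone Hirsch conjecture.
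\end{theorem}

Part (c) contains the main theorem of \cite{BDF}. Cubes attain the bound in all three classes. Since submodular flow polyhedra can have exponentially many facets, we also give bounds that do not involve the number of inequalities.

\begin{theorem}\label{thm:quad}
The largest diameter of a $d$-dimensional submodular flow polytope is at least $d(d+1)/2$ and at most $10d^2$. The monotone walks in Theorem \ref{thm:general} can be chosen to have, in addition, at most $8m^3+2m$ steps.
\end{theorem}

All the upper bounds come from one algorithm. From \cite{BDF} we take the ideas of labeling by a rooted target tree and of working at one active node that moves through the current tree. Describing vertices by cross-free families and trees goes back to \cite{EG} and to the simplex method of Barahona and Cunningham \cite{BC}. Our pointers and preferences are inspired by stable allocations \cite{BB,Fleiner}. The credits that make the walk monotone adapt the prices of Bertsekas \cite{Bertsekas} and the premultipliers of Orlin \cite{Orlin}. The new difficulty is that the inequalities met along a walk may cross each other, so that no fixed network describes them. We overcome it by assigning ranks to the inequalities themselves.

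Section \ref{sec:back} reduces Theorems \ref{thm:general} and \ref{thm:facets} to a non-revisiting statement, Theorem \ref{thm:key}. Section \ref{sec:algo} describes the algorithm. Section \ref{sec:correct} proves its correctness and Theorem \ref{thm:quad}.

\section{Background and How Theorem \ref{thm:key} implies Theorems \ref{thm:general} and \ref{thm:facets}}\label{sec:back}

A \emph{base polyhedron} is a non-empty set
\[
B=\{y\in\R^W:\ y(W)=b(W),\ y(S)\le b(S)\ (S\in\C)\},
\]
where $b(W)$ is a number and $b$ is crossing submodular on a family $\C$ of non-empty proper subsets of $W$. We use two classical facts.

\begin{proposition}[see {\cite[Chapter II]{Fujishige}}]\label{prop:sub}
For a base polyhedron $B$, the function $\hb(X)=\sup_{y\in B}y(X)\in\R\cup\{\infty\}$ satisfies $\hb(X)+\hb(Y)\ge\hb(X\cap Y)+\hb(X\cup Y)$ for all $X,Y\subseteq W$.
\end{proposition}

\begin{proposition}[\cite{EG}]\label{prop:tree}
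Suppose no two members of a family of subsets of $W$ cross. Then there are a directed tree, with one arc for each member, and a map from $W$ to its nodes, such that each member consists of the elements mapped to the tail side of its arc.
\end{proposition}

We work with base polyhedra joined along a graph. Let $\Gamma$ be an undirected graph, with loops and parallel edges allowed. We call its nodes \emph{sites} and its edges \emph{links}. Each link has two ends $e,\bar e$, called \emph{ports}. Let $V$ be the set of ports, and identify each site with its non-empty set of ports. A \emph{port system} assigns to each site $W$ a base polyhedron $B_W\subseteq\R^W$, given by a family $\C_W$ as above. Its polyhedron is
\[
P=\{y\in\R^V:\ y_e+y_{\bar e}=0\text{ for all links},\ \ y|_W\in B_W\text{ for all sites}\}.
\]
The members of the families $\C_W$ are the \emph{constraints}, and $s_S(y)=b(S)-y(S)$ is the \emph{slack} of $S$. The equations alone define an affine space $H$, parallel to the space $L$ of circulations in $\Gamma$. This space is spanned by the \emph{cycle vectors}. Such a vector $g$ is $1$ on the ports by which a cycle leaves its sites, $-1$ on those by which it enters, and $0$ elsewhere. In particular, $g(S)\in\{0,\pm1\}$ for every constraint $S$.

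\begin{example}\label{ex:models}
(i) For \eqref{EGsys}, take a central site with two ports $a^+,a^-$ for each arc $a$, carrying $x_a$ and $-x_a$. Link them to a site with two ports, whose singletons express the finite bounds on $x_a$. All sites have total $0$. A set $X\in\C$ gives the constraint
\[
\{a^+:\text{the tail of $a$ is in }X\}\cup\{a^-:\text{the head of $a$ is in }X\}.
\]
We omit the empty and the full set and keep the strongest among duplicates. Two of these constraints can cross only if the node sets cross, so this is a port system.

(ii) For a network, let each node be a site without constraints whose total is its excess. Subdivide each arc by a site with two ports that carries its bounds.

(iii) A \emph{generalized polymatroid} in $\R^E$ is a set $\{x:(x,-x(E))\in B\}$, where $B$ is a base polyhedron with total $0$ on $E\cup\{0\}$. Polymatroids are of this form \cite{Fujishige}. An intersection of two is described by two sites, carrying $B_1$ and $-B_2$ and joined by $|E|+1$ parallel links. The constraints of $-B_2$ are the complements of those of $B_2$. \qed
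\end{example}

A port system is \emph{non-degenerate} if, at every point of $P$, the functionals $g\mapsto g(S)$ of the tight constraints are linearly independent on $L$. Then $P$ is simple, and $\dim P=\dim L$.

\begin{theorem}\label{thm:key}
Let $P$ be the polyhedron of a non-degenerate port system, and let the objective $c$ have a unique minimizer $y^*$. From every vertex there is a monotone walk to $y^*$ in which every step makes a constraint tight that was tight at no earlier vertex. Every step is a positive multiple of a vector in $\{0,\pm1\}^V$.
\end{theorem}

The rest of this section deals with degeneracy. This needs care, because a perturbation can create facets. Call a system \emph{reduced} if no constraint is tight on all of $P$. In that case some point of $P$ has only positive slacks, and $\dim P=\dim L$.

\begin{lemma}\label{lem:reduce}
By splitting sites, every port system can be turned into a reduced system with the same polyhedron. Every new slack agrees on $P$ with an old one.
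\end{lemma}

\begin{proof}
Let $S\in\C_W$ be tight on $P$. Replace $W$ by sites $S$ and $W\setminus S$ with totals $b(S)$ and $b(W)-b(S)$. A constraint $T$ that crosses $S$ is now implied by $T\cap S$ and $T\cup S$, and we drop it. We also drop $S$ and $W\setminus S$. Every other constraint is empty or full on exactly one new site. Its trace on the other site becomes a constraint with the same slack, and among duplicates we keep the strongest.

If the traces of $T$ and $U$ cross, then $T$ and $U$ cross in $W$. So $T\cap U$ and $T\cup U$ supply the intersection and union of the traces, and $s_T+s_U\ge s_{T\cap U}+s_{T\cup U}$ gives submodularity. Repeat as long as possible. \qed
\end{proof}

Let $t$ assign a number to each constraint, and put $P_\varepsilon=\{y\in H:s_S(y)\ge\varepsilon t_S\text{ for all }S\}$. Call $t$ \emph{generic} if $\sum\mu_St_S\ne0$ for every minimal linear dependence $\mu$ among the constraint functionals on $L$.

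\begin{lemma}\label{lem:perturb}
Let $t$ be generic, let $-t$ be crossing submodular at each site, and let $P_\varepsilon\neq\emptyset$ for small $\varepsilon>0$. Then for small $\varepsilon>0$ the system of $P_\varepsilon$ is a non-degenerate port system, and there is a map $\pi$ from its vertices onto those of $P$ such that:
\begin{itemize}
\item[(i)] Constraints tight at $v$ are tight at $\pi(v)$. Adjacent vertices have equal or adjacent images.
\item[(ii)] For every objective, vertex $y$ and optimal vertex $y^*$ of $P$, some walk in $P_\varepsilon$ given by Theorem \ref{thm:key} maps to a monotone walk from $y$ to $y^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For a minimal dependence $\mu$, the function $\sum\mu_Ss_S$ is constant on $H$. It differs from $\varepsilon\sum\mu_St_S$ for small $\varepsilon>0$, which gives non-degeneracy.

Let $\pi(v)$ be the point of $H$ at which the constraints tight at $v$ have slack $0$. There are finitely many bases, and an infeasible basis stays infeasible for small $\varepsilon$. So $\pi(v)$ is a vertex of $P$. Optimality of a feasible basis does not depend on the right-hand side, so $\pi$ maps minimizers to minimizers. As $P$ and $P_\varepsilon$ have the same recession cone, $\pi$ is onto.

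If $v,v'$ are adjacent, their common constraints define a face of $P$ of dimension at most one. Hence $\pi(v')-\pi(v)=\theta(v'-v)$ for some $\theta$. The constraint that is tight at $v$ but not at $v'$ shows that $\theta\ge0$.

For (ii), replace the objective $c$ by a nearby $c'$ that is uniquely minimized over $P$ at $y^*$ and has a unique minimizer over $P_\varepsilon$. Choose it so close that $c\cdot g>0$ implies $c'\cdot g>0$ for all $g\in\{0,\pm1\}^V$. Apply Theorem \ref{thm:key} to $c'$ and a preimage of $y$. \qed
\end{proof}

Call a constraint of a reduced system \emph{averaged} if it is tight somewhere on $P$, does not define a facet, and its slack is a convex combination of slacks of facet-defining constraints. Let $\alpha$ be the number of distinct slacks of averaged constraints, as functions on $H$.

\begin{lemma}\label{lem:count}
For a reduced system whose polyhedron has dimension $d$ and $f$ facets, the conclusion of Theorem \ref{thm:general} holds with the bound $f+\alpha-d$.
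\end{lemma}

\begin{proof}
Let $S$ be tight somewhere on $P$. By Farkas' lemma, $s_S=\sum_F\lambda_{SF}s_F$ on $H$, with $\lambda_{SF}\ge0$ and $F$ facet-defining. As $s_S$ is not constant, some cycle vector has $g(S)=1$. Since $g(F)\le1$, every such representation has $\sum_F\lambda_{SF}\ge1$. In particular, constraints that define the same facet have the same slack. Fix one representation for each $S$.

We push all constraints inward by nearly the same amount. For small $\gamma>0$, let $t_S$ be a sufficiently small generic perturbation of $1-\gamma\kappa(S)$, where $\kappa(S)=|S|\,|W\setminus S|$. The identity
\begin{equation}\label{kappa}
\kappa(S)+\kappa(T)-\kappa(S\cap T)-\kappa(S\cup T)=2|S\setminus T|\,|T\setminus S|
\end{equation}
shows that $-t$ is crossing submodular. The system is reduced, so $P_\varepsilon\ne\emptyset$ and Lemma \ref{lem:perturb} applies.

A constraint $S$ that is tight at a vertex of $P_\varepsilon$ is tight somewhere on $P$, and it satisfies $t_S\ge\sum_F\lambda_{SF}t_F$. For small $\gamma$ this forces $\sum_F\lambda_{SF}=1$. So $S$ is facet-defining or averaged. Among constraints with the same slack, only the one with the largest $t_S$ can be tight on $P_\varepsilon$. Thus at most $f+\alpha$ constraints are ever tight. Exactly $d$ are tight at the start of the walk, and each step uses a new one. \qed
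\end{proof}

Recall that the \emph{2-connected components} of $\Gamma$ partition its links. Two links belong to the same one if they lie on a common cycle.

\begin{lemma}\label{lem:noavg}
Suppose that, for every constraint $S$ of a reduced system, all cycle vectors with $g(S)\neq0$ lie in one 2-connected component. Then $\alpha=0$.
\end{lemma}

\begin{proof}
Let $S$ be averaged, and let $F$ have a positive coefficient in the convex combination. Every cycle vector with $g(S)=1$ then has $g(F)=1$. Such cycles exist, and we claim that they span the circulations of their component $\Gamma_0$.

In $\Gamma_0$, split the site of $S$ into the ports inside and outside $S$, and join the two halves by a new link. This link lies on a cycle and is not a loop, so the new graph is again 2-connected. The cycles through it correspond to those with $g(S)=\pm1$. By Menger's theorem, every other cycle is a difference of two of them. This proves the claim.

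So $g(F)=g(S)$ for circulations in $\Gamma_0$. On the other components both functionals vanish, by the hypothesis for $S$ and for $F$. Thus $s_F-s_S$ is constant, and it vanishes where $S$ is tight. Hence $S$ defines a facet, a contradiction. \qed
\end{proof}

\noindent\textbf{Proof of Theorems \ref{thm:general} and \ref{thm:facets}.}
Apply Lemmas \ref{lem:reduce} and \ref{lem:count} to Example \ref{ex:models}(i). The $f+\alpha$ slacks counted there belong to distinct inequalities of \eqref{EGsys}, each tight somewhere but not everywhere. So $f+\alpha\le h$, which gives Theorem \ref{thm:general}.

In case (b) of Theorem \ref{thm:facets}, the system of Example \ref{ex:models}(iii) is reduced and its graph is 2-connected, so $\alpha=0$. In case (a), delete the coordinates that vanish on $P$. What remains is an intersection of two polymatroids that contains $0$ and a positive multiple of each unit vector, so (b) applies. In case (c), only sites with two ports carry constraints, also after the reduction. All cycles through such a site share a link, so again $\alpha=0$. \qed

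\section{Algorithm to prove Theorem \ref{thm:key}}\label{sec:algo}

From now on the system is non-degenerate and $d=\dim L$. We assume that $\Gamma$ is connected. Otherwise $P$ is a product, and we treat the factors one after another.

\paragraph{Blocks.}
Let $y\in P$. If two crossing constraints were tight at $y$, their union and intersection would be tight too, and these four are dependent. So Proposition \ref{prop:tree} represents the tight constraints of each site $W$ by a directed \emph{site tree}. The ports mapped to one node form a \emph{block}. For a block $K$, the arcs entering $K$ are its \emph{lower} constraints and the arcs leaving $K$ are its \emph{upper} constraints. Write $R_K$ for the union of the lower constraints. We will use the following fact repeatedly:
\begin{equation}\label{partition}
\parbox{0.85\textwidth}{$W$ is the disjoint union of $K$, the lower constraints of $K$, and the complements of the upper constraints of $K$.}
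\end{equation}
No block is empty, since \eqref{partition} would then give a dependence. The site tree is therefore determined by the tight constraints. Releasing a constraint contracts its arc, and making a constraint tight splits a block.

The \emph{block graph} of $y$ has the blocks as nodes and the links as edges. If $k$ constraints are tight, it has $k$ more nodes than $\Gamma$. Its circulations are the $g\in L$ with $g(S)=0$ for all tight $S$, and they form a space of dimension $d-k$. So the block graph is connected. It is a tree at a vertex, and it has exactly one cycle in the relative interior of an edge.

A set $X\subseteq W$ is \emph{$y$-closed} if it is a union of blocks that contains, with the head block of any arc, also its tail block. For a port $e$, let $T(e)$ be the smallest $y^*$-closed set containing $e$.

\paragraph{Labels and ranks.}
Root the block graph of $y^*$ anywhere. In every other block, label the port that leads toward the root with $+$. Label all remaining ports with $-$. Each link has exactly one $+$port, and each block of $y^*$ has at most one.

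On $H$ we have $c\cdot y=c\cdot y^*+\sum\lambda_Ss_S(y)$, where the sum is over the constraints tight at $y^*$ and all $\lambda_S>0$. Put $w_e=-\sum_{S\ni e}\lambda_S$, so that $c\cdot g=w\cdot g$ for $g\in L$. Choose $\delta>0$ smaller than every $\lambda_S$ and such that
\begin{equation}\label{delta}
g\in\{0,\pm1\}^V\text{ and }w\cdot g\le2|V|\delta\quad\text{imply}\quad w\cdot g\le0 .
\end{equation}
Let $\rho(e)=w_e+\delta$ for $+$ports and $\rho(e)=w_e$ for $-$ports. If $a\in T(e)$, then either $a$ and $e$ share a block of $y^*$ and $w_a=w_e$, or $w_a\le w_e-\delta$. Hence
\begin{align}
\rho(a)&\le w_e+\delta &&\text{for }a\in T(e),\label{rho1}\\
\rho(a)&\le\rho(p)-\delta &&\text{for a $+$port $p$ and }a\in T(p)\setminus\{p\}.\label{rho2}
\end{align}
Each port $e$ holds an integer \emph{credit} $k_e\ge0$ and has \emph{rank} $r(e)=\rho(e)-k_e\delta$. Credits change during the algorithm. The rank of a constraint $S\in\C_W$ is fixed:
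\begin{equation}\label{rank}
r(S)=\min_{\substack{s\in S\\ T(s)\not\subseteq S}}\ \max_{a\in T(s)\setminus S}\rho(a)\ +\ \delta\,\frac{|W\setminus S|}{|W|}.
\end{equation}
The empty minimum is $\infty$, so $r(S)=\infty$ exactly if $S$ is $y^*$-closed.

The algorithm will \emph{retire} some $-$ports. The \emph{options} of a block are its unretired ports and its upper constraints. One block of the current vertex is the \emph{root}. Every other block has a \emph{pointer}, namely its port that leads toward the root in the block graph. The algorithm follows one principle:
\begin{center}\em
The root always takes an option of least rank.
\end{center}

\medskip\hrule\smallskip
\noindent\textbf{Algorithm 1.} Walk from a vertex $y$ to $y^*$.
\begin{enumerate}
\item Choose any block of $y$ as the root. No port is retired. Working from the leaves toward the root, give each pointer $q$ a credit $k_q\ge1$ so large that $q$ has least rank among the options of its block, and set $k_{\bar q}=k_q-1$.
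\item \textbf{While} $y\ne y^*$, choose an option of least rank of the root $K$.
\begin{itemize}
\item \textbf{Flip.} If it is a port $e$, make $e$ the pointer of $K$. The port $\bar e$ ceases to be a pointer, and its block becomes the root. Set $k_{\bar e}=\max(k_e-1,0)$. If $e$ is a $+$port and $k_e=0$, retire $\bar e$.
\item \textbf{Pivot.} If it is a constraint $S$, move $y$ along the edge that releases $S$. This merges $K$ with the head block of $S$, whose pointer is kept. At the end of the edge a new constraint becomes tight and splits a block. Its head block becomes the root.
\end{itemize}
\end{enumerate}
\hrule\medskip

Only pivots are steps of the walk. For polytopes we also use a \emph{plain start}, in which Step 1 sets $k_{\bar q}=0$ instead. It gives up monotonicity and yields the quadratic bound.

\begin{example}
Take a site $\{1,2,3\}$ with total $6$, with $b=3$ on singletons and $b=5$ on pairs. Link it to a site $\{\bar1,\bar2,\bar3\}$ with total $-6$ and no constraints. Then $P$ is the hexagon on the permutations of $(1,2,3)$. Let $y^*=(3,2,1)$ and $(w_1,w_2,w_3)=(-2,-1,0)$, and let $1,2,3$ be the $+$ports. Up to $O(\delta)$, the constraints $\{2\}$ and $\{2,3\}$ have rank $-2$, and $\{3\}$ has rank $-1$.

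Use the plain start at $(1,2,3)$ with root $\{3\}$. The algorithm releases $\{3\}$ and reaches $(1,3,2)$. It then releases $\{2,3\}$ and reaches $(2,3,1)$. Now port $3$ is the only option, and its flip retires $\bar3$. The second site becomes the root and may flip $\bar2$. Then the block $\{2\}$ is the root. It releases $\{2\}$, which leads to $y^*$. \qed
\end{example}

\section{Proof of Correctness}\label{sec:correct}

\subsection{Closed Sets, Ranks and Settled Blocks}

Write $z=y-y^*$ for the current point $y$. Between iterations the algorithm is in a \emph{vertex state}. During a pivot it passes through \emph{edge states}. In these, $y$ is any point of the edge except its far end, the blocks are those of the relative interior of the edge, and there is no root. We will show that the following properties hold in all states.
\begin{itemize}
\item[(I1)] Each link contains exactly one pointer, and so does each block other than the root. The root contains none.
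\item[(I2)] Each pointer is an option of least rank of its block.
\item[(I3)] Every retired port $a$ has $z_a\ge0$.
\item[(I4)] Each pointer $q$ has $k_{\bar q}\le k_q$. Except after a plain start, also $k_q\le k_{\bar q}+1$.
\end{itemize}
They hold after Step 1. A retired port is never chosen again, so it keeps credit $0$, and its partner remains a pointer and a $+$port with credit $0$. By (I4), a flip does not increase any credit. Hence \emph{ranks never decrease}.

The first lemma compares closed sets of $y$ and of $y^*$.

\begin{lemma}\label{lem:uncross}
Let $y\in P$, and let $R$ be $y$-closed and $T$ be $y^*$-closed in the same site. Then $z(T\setminus R)\le0$. If equality holds, then
\begin{itemize}
\item[(i)] $R\cup T$ is $y$-closed, and
\item[(ii)] $T\cap S$ is $y^*$-closed whenever $R$ is a disjoint union of $y$-closed sets $S$ and $S'$.
\end{itemize}
\end{lemma}

\begin{proof}
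Let $\hb$ be the function of Proposition \ref{prop:sub} for $B_W$. We first note that $X$ is $y$-closed if and only if $y(X)=\hb(X)$. The sets with this equality form a lattice containing $\emptyset$, $W$ and the tight constraints. Every closed set is a union of intersections of these. Conversely, if $X$ is not closed, there are $e\in X$ and $a\notin X$ such that every tight constraint containing $e$ contains $a$. Shifting a little from $y_a$ to $y_e$ stays in $B_W$ and increases $y(X)$.

Now
\[
y(R\cup T)\le\hb(R\cup T)\le\hb(R)+\hb(T)-\hb(R\cap T)\le y(R)+y^*(T)-y^*(R\cap T).
\]
This says $z(T\setminus R)\le0$. Equality gives (i), and it also gives $y^*(R\cap T)=\hb(R\cap T)$.

For (ii), put $X=T\cap S$ and $X'=T\cap S'$. Add the inequalities
\[
\hb(X\cup X')+\hb(S)\ge\hb(X)+\hb(S\cup X'),\qquad
\hb(S\cup X')+\hb(S')\ge\hb(X')+\hb(R),
\]
and use $\hb(R)=y(R)=\hb(S)+\hb(S')$. We get $y^*(X)+y^*(X')=\hb(X\cup X')\ge\hb(X)+\hb(X')$. Hence $y^*(X)=\hb(X)$. \qed
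\end{proof}

Say that an option of a block $K$ \emph{meets} a set $X\subseteq W$ if it is a port in $X$, or an upper constraint that does not contain $X$. By \eqref{partition}, if no option meets $X$, then $X\setminus R_K$ consists of retired ports of $K$. The next lemma is the reason for definition \eqref{rank}.

\begin{lemma}\label{lem:descent}
Suppose (I3) holds at a vertex. If $S$ is a lower constraint of a block $K$ and $r(S)<\infty$, then $K$ has an option of rank less than $r(S)$.
\end{lemma}

\begin{proof}
Let $s\in S$ attain the minimum in \eqref{rank}, and let $T=T(s)$. Suppose no option of $K$ meets $T$. Then $z(T\setminus R_K)\ge0$ by (I3), so Lemma \ref{lem:uncross}(ii) shows that $T\cap S$ is $y^*$-closed. This set contains $s$, so $T\subseteq S$, contrary to the choice of $s$.

Thus some option meets $T$. If it is a port $a$, then $a\in T\setminus S$ and $r(a)\le\rho(a)<r(S)$. If it is an upper constraint $S'$, then $S\subsetneq S'$ and $T\not\subseteq S'$. Using the same $s$ in \eqref{rank} gives $r(S')<r(S)$. \qed
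\end{proof}

Call a block \emph{settled} if $z$ vanishes on it and all its ports other than a pointer are retired.

\begin{lemma}\label{lem:settled}
Consider a state that satisfies (I1)--(I3).
\begin{itemize}
\item[(i)] Let $p$ be a $+$port with credit $0$ that is an option of least rank of its block $K$. Then $z_p\le0$. If $p$ is the pointer of $K$ and $z_p=0$, then $K$ is settled.
\item[(ii)] If the root of a vertex state, or a block on the cycle of an edge state, is settled, then $y=y^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{rho2} and \eqref{rank}, any other option meeting $T(p)$ would have rank less than $\rho(p)=r(p)$. So $T(p)\setminus R_K$ consists of $p$ and retired ports of $K$. Lemma \ref{lem:uncross} and (I3) give $z_p\le0$.

If $z_p=0$, then $z$ vanishes on $T(p)\setminus R_K$, and $R_K\cup T(p)$ is $y$-closed. A $y$-closed set containing the pointer of $K$ contains all of $K$. This is clear if $K$ is a block of $y$. The only other case is the merged block at the first point of a pivot, and there the pointer lies in the head block of the released arc. Hence $K\subseteq T(p)$, and $K$ is settled.

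(ii) Suppose a pointer $p$ leads into a settled block. Then $\bar p$ is retired and $z_{\bar p}=0$, so the block of $p$ is settled by (i). By (I1), following pointers from any block leads to the given block. Hence all blocks are settled and $z=0$. \qed
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}

We first show that the iterations are well defined and preserve the invariants. Then we show that no constraint is visited twice.

\begin{lemma}\label{lem:flip}
In a vertex state with (I1)--(I4) and $y\ne y^*$, the root has an option of finite rank. A flip preserves (I1)--(I4).
\end{lemma}

\begin{proof}
Suppose the root $K$ has no such option. Then all its ports are retired. Each upper constraint $S$ is both $y$-closed and $y^*$-closed, so $z(W\setminus S)=0$. Each lower constraint $S$ has $z(S)\ge0$. Since $z(W)=0$, we get from \eqref{partition} and (I3) that $K$ is settled. This contradicts Lemma \ref{lem:settled}(ii).

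A flip of $e$ clearly preserves (I1) and (I4). It preserves (I2), because $e$ has least rank in $K$ and the only option that changes, $\bar e$, lies in the new root. If $\bar e$ is retired, then $z_{\bar e}=-z_e\ge0$ by Lemma \ref{lem:settled}(i), applied just before the flip. \qed
\end{proof}

\begin{lemma}\label{lem:pivot}
A pivot from a vertex state with (I1)--(I4) follows a bounded edge with a direction $g\in\{0,\pm1\}^V$ and preserves (I1)--(I4). Except after a plain start, $c\cdot g\le0$. The block that is split lies on the cycle. The new constraint contains its pointer, but not the port by which the cycle enters it.
\end{lemma}

\begin{proof}
Let $S$ be released, with tail block $K$ and head block $J$. By Lemma \ref{lem:descent} and (I2), the pointer of $J$ has rank less than $r(S)$, which is the least rank in $K$. So (I1) and (I2) hold after the merge. Credits do not change.

The pointers on the path from $J$ to $K$ form the cycle of the new block graph. Let $g$ be $1$ on these pointers, $-1$ on their partners and $0$ elsewhere. Then $g(J)=1$, $g(K)=-1$, and $g$ sums to zero on every other block. So $g\in L$, $g(S)=-1$, and all other tight constraints stay tight along $g$. The edge consists of the points $y+\theta g$ with $0\le\theta\le\theta_{\max}$, where possibly $\theta_{\max}=\infty$.

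\emph{(I3) holds on the whole edge.} Otherwise, let $\theta<\theta_{\max}$ be the last value at which it holds. Then some retired port $a$ with $g_a=-1$ has $z_a=0$. The block of $\bar a$ lies on the cycle, and it is settled by Lemma \ref{lem:settled}(i). By part (ii), $y+\theta g=y^*$. This is impossible, since $y^*$ is a vertex different from $y$.

\emph{The edge is monotone and bounded.} The plain start is only used for polytopes, so we may assume the other start. Take a point in the relative interior of the edge. Let $M$ be a block on the cycle, with pointer $q$ and entering port $a$. We claim that
\begin{equation}\label{cost}
r(q)\le w_a+(2-k_a)\delta .
\end{equation}
If $a$ is not retired, this follows from $r(q)\le r(a)$. So let $a$ be retired, in which case $k_a=0$. Some option of $M$ meets $T(a)$. Otherwise (I3) and Lemma \ref{lem:uncross}(i) would make $R_M\cup T(a)$ a closed set that contains $a$ but not $q$, although closed sets are unions of blocks. By \eqref{rho1} and \eqref{rank}, this option has rank at most $w_a+2\delta$. Now (I2) gives \eqref{cost}.

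Since $r(q)\ge w_q-k_q\delta$, we obtain $w_q-w_a\le(k_q-k_a+2)\delta$. Sum this over the cycle. The entering ports are the partners of its pointers, of which there are at most $|V|/2$. So (I4) gives $w\cdot g\le3\delta|V|/2$, and $c\cdot g\le0$ by \eqref{delta}. As $c$ has a unique minimizer, it strictly increases along every ray in $P$. Hence the edge is bounded.

\emph{The end of the edge.} Exactly one new constraint $S'$ becomes tight, and $g(S')>0$. It splits a block $M$ into its tail block $M\cap S'$ and its head block $M\setminus S'$. As $g$ sums to zero on every block of the edge, $g(M\cap S')=g(S')>0$. So $M$ lies on the cycle, its pointer $q$ is in $S'$, and its entering port is not. This gives (I1).

The only option of $M\cap S'$ that was not an option of $M$ is $S'$. If $r(S')<\infty$, Lemma \ref{lem:descent} gives an option of $M\setminus S'$ of smaller rank. This was an option of $M$, so $r(q)<r(S')$. Thus (I2) holds. \qed
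\end{proof}

\begin{lemma}\label{lem:norevisit}
The constraint that becomes tight in a pivot was tight at no earlier vertex.
\end{lemma}

\begin{proof}
Let $S\in\C_W$ be this constraint and $\tau=r(S)$. Constraints of infinite rank are never released, so we may assume $\tau<\infty$. Call an unretired port or a constraint \emph{low} if its rank is less than $\tau$. A port that is low now was low at all earlier times. In any state, delete the arcs that are not low from the site tree of $W$. The remaining components partition $W$ into \emph{clusters}.

\emph{Two low ports in different clusters cannot come into the same cluster while they are both low.} Indeed, flips do not change clusters, and splitting a block can only refine them. Releasing a low constraint does not change them either. Suppose the root $K$ releases a constraint that is not low. Then $K$ has no low option, and by Lemma \ref{lem:descent} it has no low lower constraint. So $K$ is a cluster by itself and contains no low port. Merging it into another cluster joins no two low ports.

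Now let $S$ split the block $M$ with pointer $q\in S$. The proof of Lemma \ref{lem:pivot} shows that $q$ is low. Apply Lemma \ref{lem:descent} repeatedly, starting with $S$ and its head block. This gives a directed path of low arcs, possibly empty, from $M\setminus S$ to a block containing a low port $a$. The path stays on the head side of $S$, so $a\notin S$. Just before the split, $q$ and $a$ were in the same cluster. But whenever $S$ is tight, its arc is deleted and separates them. So $S$ was never tight before. \qed
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:key}.}
By Lemmas \ref{lem:flip} and \ref{lem:pivot}, Algorithm 1 can continue as long as $y\neq y^*$, and its walk is monotone. By Lemma \ref{lem:norevisit}, each pivot makes a new constraint tight, so there are finitely many pivots. Each link is flipped finitely often: the credits of its successive pointers decrease to $0$, and after at most two further flips its $-$port is retired. Hence the algorithm stops at $y^*$. \qed

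\subsection{Proof of Theorem \ref{thm:quad}}

\paragraph{Monotone walks.}
Fix a site $W$ and a finite value $\tau$. Consider the number of low ports in $W$ minus the number of clusters that contain a low port. It lies between $0$ and $|W|-1$. By the proof of Lemma \ref{lem:norevisit}, it never increases, and it drops whenever a constraint of rank $\tau$ becomes tight in $W$.

Formula \eqref{rank} takes at most $|W|(|W|-1)$ finite values. At most $|W|-1$ constraints of infinite rank become tight, since they stay tight. So at most $|W|^3$ pivots end at $W$. In Example \ref{ex:models}(i) the central site has $2m$ ports, and splitting it does not increase $\sum|W|^3$. The other sites carry at most $2m$ constraints in total. This gives the bound $8m^3+2m$.

\paragraph{The upper bound for polytopes.}
Let $P$ be a polytope of dimension $d\ge1$, given by a reduced port system. Describe each $B_W$ by all non-empty proper subsets with finite $\hb$. Apply Lemma \ref{lem:perturb} with $t$ a small generic perturbation of $-\kappa$, so that $P\subseteq P_\varepsilon$. Identity \eqref{kappa} holds for all pairs of sets, and $\kappa(\emptyset)=\kappa(W)=0$. With Proposition \ref{prop:sub}, it shows that incomparable constraints of a site are never tight together on $P_\varepsilon$. So all site trees are directed paths. By Lemma \ref{lem:perturb}(i), it suffices to bound the diameter of $P_\varepsilon$.

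Given two vertices, choose an objective that is uniquely minimized at the second, and run Algorithm 1 with the plain start. Every new pointer has credit $0$, so each link is flipped at most twice. Each port is therefore a pointer during at most two periods.

For a pointer $q$, let $D(q)$ be the smallest tight constraint containing it, or its whole site if there is none. A release does not change $D(q)$, since the released arc leaves the root. A split changes $D(q)$ only for the pointer of the split block. By Lemma \ref{lem:pivot}, this set shrinks and loses the entering port.

Both of these ports lie in the support of a circulation, so their links are not bridges of $\Gamma$. Let $n_W$ be the degree of $W$ after all bridges are deleted. It follows that at most $2n_W(n_W-1)$ pivots end at $W$. The graph without bridges has a circulation space of dimension $d$ and no site of degree one, so
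\[
\sum_{W:\,n_W\ge3}(n_W-2)\le2d-2 .
\]
For $n\ge3$ we have $n(n-1)\le(n-2)^2+5(n-2)$. So at most $2(2d-2)^2+10(2d-2)$ pivots end at sites with $n_W\ge3$.

At a site with $n_W=2$, every non-zero constraint functional has the form $g\mapsto\pm g_e$. Suppressing sites of degree two leaves at most $3d$ links, where a component that is a cycle counts as one loop. So there are at most $6d$ such functionals on $L$. By non-degeneracy, each belongs to at most one constraint that is ever tight. By Lemma \ref{lem:norevisit}, at most $6d$ pivots end at these sites. The total is at most $8d^2+10d-12\le10d^2$.

\paragraph{The lower bound.}
The $d$-dimensional permutohedron is a base polytope on $d+1$ elements. Translate it to total $0$ and take any directed tree on these elements. Then \eqref{EGsys} describes an affinely isomorphic polytope. Its edges correspond to adjacent transpositions, so its diameter is $d(d+1)/2$. \qed

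\medskip
\noindent\textbf{Remark.}
We have not proved the bound $f-d$ for every degenerate submodular flow polyhedron. Lemma \ref{lem:count} gives $f+\alpha-d$, and $\alpha$ can be positive when a constraint couples several 2-connected components. For example, one site with two loops, total $0$ and $b\equiv1$ on all non-empty proper subsets describes the square $|x_1|+|x_2|\le1$. Its four constraints $\pm x_i\le1$ are averaged. We leave open whether $\alpha$ can always be dropped, and whether monotone walks of length $O(d^2)$ always exist. Our bounds count steps on the polyhedron. The number of flips depends on the objective, and we make no claim about running time.

\end{document}
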